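# Separation and Renaming beyond Equality Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerman and Rot proved that the forgetful functor from nominal renaming sets to nominal sets has a left adjoint, which sends separated products to Cartesian products. They asked whether the adjunction extends to other data symmetries, in particular to ordered atoms with monotone substitutions. We prove that it extends to every reduct of a finitely homogeneous Ramsey structure, with an arbitrary monoid of substitutions, and that it can fail for bit-vector atoms. We give a criterion for the left adjoint to be monoidal. The criterion holds for partial orders, graphs, equivalence relations and vector spaces. For the total order no monoidal structure works, and we prove an exact replacement. Finally, we extend separated automata to these symmetries and to alphabets of any dimension, with a tight succinctness bound for ordered atoms.

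## 1. Introduction

### Setting

Let $\mathbb A$ be a countably infinite set of atoms. A *pair* $(G,M)$ consists of a permutation group $G$ on $\mathbb A$ and a monoid $M$ with $G\subseteq M\subseteq\mathbb A^{\mathbb A}$.

Let $N\in\{G,M\}$. A finite set $C\subseteq\mathbb A$ is an *$N$-support* of an element $x$ of an $N$-set if $n|_C=n'|_C$ implies $nx=n'x$ for all $n,n'\in N$. An $N$-set is *nominal* if every element has an $N$-support. Nominal $N$-sets and equivariant maps form a category $\mathbf{Nom}_N$. Every $M$-support is a $G$-support, so there is a forgetful functor
$$U:\mathbf{Nom}_M\to\mathbf{Nom}_G.$$
Unless stated otherwise, orbits are $G$-orbits. A permutation group is *oligomorphic* if it has finitely many orbits on tuples of each length.

The *equality pair* is $(\mathrm{Sym}(\mathbb A),\mathbb A^{\mathbb A})$. Using finite permutations and finite substitutions instead gives the same categories (Lemma 1). The *order pair* consists of $\mathrm{Aut}(\mathbb Q,<)$ and all non-decreasing maps $\mathbb Q\to\mathbb Q$.

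### Previous results

For the equality pair, $\mathbf{Nom}_M$ is the category of nominal renaming sets of Gabbay and Hofmann [GH]. For this pair, Moerman and Rot [MR] proved the following.

1. $U$ has a left adjoint $F$.
2. $F$ sends the separated product to the Cartesian product, and $U(Y^{FX})$ is the magic wand from $X$ to $UY$.
3. Over alphabets of dimension at most one, substitution-equivariant languages correspond to separated languages. They can be represented by separated automata, sometimes with exponentially fewer orbits. The adjunction also lifts to automata, relating an alphabet $\Sigma$ to $F\Sigma$.

The free construction also appears in Dowek and Gabbay [DG]. Presheaf and sheaf versions are due to Fiore and Turi [FT] and to Staton [St].

Later work on positive data languages [FMU] and on substitution tensors [LMU] stays with equality atoms. Wißmann [Wi] treats ordered atoms too, but studies a different forgetful functor, into supported sets. For continuous actions of topological monoids, Rogers [Ro] shows that restriction has a *right* adjoint.

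Moerman and Rot leave open whether their adjunction generalises to other symmetries, and they single out the order pair. I know of no earlier answer.

### New results

A topological group is *extremely amenable* if every continuous action on a nonempty compact Hausdorff space has a fixed point. Permutation groups carry the topology of pointwise convergence. Call $G$ **tame** if it contains both

* **(T1)** the automorphism group $H$ of a homogeneous structure on $\mathbb A$ in a finite relational language, and
* **(T2)** an oligomorphic, extremely amenable group $K$.

By [KPT], a countable homogeneous ordered structure whose finite substructures form a Ramsey class has an extremely amenable automorphism group. So if such a structure has a finite relational language, the automorphism groups of all its reducts are tame. This covers equality, the total order, the generic partial order, the random graph, random uniform hypergraphs and the Henson graphs; see [HK].

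**Theorem A (adjunction).** *Let $G$ be tame. For every monoid $M$ with $G\subseteq M\subseteq\mathbb A^{\mathbb A}$, the functor $U$ has a left adjoint $F$ and is monadic. If $X$ is orbit-finite, the number of orbits of $FX$ has a finite bound depending only on $G$ and $X$.*

*Condition (T1) cannot be omitted. Let $V$ be the $\mathbb F_2$-vector space of countably infinite dimension. The group $\mathrm{GL}(V)$ satisfies (T2), but there is a monoid $M\supseteq \mathrm{GL}(V)$ for which $U$ has no left adjoint.*

Call a pair **exact** if, in every nominal $M$-set, every $G$-support is an $M$-support. The proof in [MR] relies on exactness of the equality pair. Theorem A includes non-exact pairs (Remark 4), so it needs a different argument. For exact pairs, $F$ exists and is given by the formula of [MR] (Lemma 5).

Call finite sets $C,D\subseteq \mathbb A$ **independent**, written $C\perp D$, if for all $m,n\in M$ there is $k\in M$ with $k|_C=m|_C$ and $k|_D=n|_D$. Put
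$$X*Y=\{(x,y)\in X\times Y : x \text{ and } y\text{ have independent $G$-supports}\}.$$
For the equality pair this is the usual separated product.

**Theorem B (monoidality).** *Let $\mathcal B$ be a homogeneous structure on $\mathbb A$, let $G=\mathrm{Aut}\,\mathcal B\subseteq M\subseteq\mathrm{End}\,\mathcal B$, and suppose $(G,M)$ is exact. Consider the following statements.*

1. *For all finite $C,D$ there is $g\in G$ with $C\perp gD$.*
2. *The product $*$ is a symmetric monoidal structure, and $F:(\mathbf{Nom}_G,*,1)\to(\mathbf{Nom}_M,\times,1)$ is strong monoidal.*
3. *Some monoidal structure on $\mathbf{Nom}_G$ makes $F$ strong monoidal into $(\mathbf{Nom}_M,\times,1)$.*
4. *For all $X,Y$ there is $Z$ with $FX\times FY\cong FZ$.*

*Then $1\Rightarrow2\Rightarrow3\Rightarrow4$. If $M$ contains a constant map, all four are equivalent. Under 1, the magic wand from $X$ to $UY$ exists and is $U(Y^{FX})$.*

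**Theorem C (ordered atoms).** *The order pair is exact, but no monoidal structure on $\mathbf{Nom}_G$ makes $F$ strong monoidal into $(\mathbf{Nom}_M,\times,1)$. Instead, restriction along the unit is a bijection between*

* *$M$-equivariant maps $FX_1\times\dots\times FX_n\to O$, and*
* *tie-consistent $G$-equivariant maps $X_1\circledast\dots\circledast X_n\to UO$.*

Here $\circledast$ selects the tuples with pairwise disjoint least supports. Tie-consistency is a local condition on exchanging two neighbouring atoms, defined in Section 5.

The last theorem needs no monoidality. Its terms are defined in Section 6.

**Theorem D (automata).** *Suppose $G$ is oligomorphic, $U$ has a left adjoint $F$, and a separation relation is given. Let $\Sigma,O$ be arbitrary nominal $M$-sets, and let $L:\Sigma^*\to O$ be $M$-equivariant.*

1. *$L$ is determined by its values on separated words.*
2. *If a separated automaton with reachable state set $Q$ accepts $L$, then so does an $M$-automaton whose state set is a quotient of $FQ$.*
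3. *Orbit-finite separated automata, $G$-automata and $M$-automata accept the same $M$-equivariant languages.*
4. *Take the order pair, with disjointness as separation. If the orbits of $Q$ have dimensions $d_1,\dots,d_s$, the automaton in 2 has at most $\sum_i\max(1,2^{d_i-1})$ orbits. The priority queue of capacity $n\geq1$ attains this bound: it has a separated automaton with $n+2$ orbits, whereas every $G$-automaton for it has at least $2^n+1$.*

## 2. A criterion for the adjunction

We use three elementary facts freely:

* equivariant maps preserve supports;
* if $C$ supports $x$, then $nC$ supports $nx$;
* $C$ is a $G$-support of $x$ exactly when the pointwise stabiliser $G_{(C)}$ fixes $x$.

Finite products, coproducts and coequalisers of nominal sets are computed on underlying sets. We write $c,d$ for tuples enumerating finite sets $C,D$.

The following standard observation matches our equality pair with that of [MR].

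**Lemma 1.** *Let $N\subseteq N'\subseteq\mathbb A^{\mathbb A}$ be monoids such that, on each finite set, every element of $N'$ agrees with some element of $N$. Then restriction $\mathbf{Nom}_{N'}\to\mathbf{Nom}_N$ is an isomorphism of categories and does not change supports.*

*Proof.* Given a nominal $N$-set, define $n'x=nx$, where $n\in N$ agrees with $n'$ on an $N$-support $C$ of $x$. Two choices give the same value, as one sees by passing to the union of the two supports. To check the action law for $n_1'n_2'$, approximate $n_2'$ on $C$ and $n_1'$ on $n_2'C$.

Supports and equivariant maps are unchanged by this extension. Any nominal extension must satisfy the defining formula, because $n$ can be chosen to agree with $n'$ on an $N'$-support as well. ∎

**Proposition 2.** *For any pair $(G,M)$, the functor $U$ has a left adjoint if and only if the following holds.*

> $(\dagger)$ *For each finite $C$ there is a finite $D$ such that, in every nominal $M$-set, every element $G$-supported by $C$ is $M$-supported by $D$.*

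*In that case $U$ is monadic. Writing $\eta$ for the unit, $FX$ is the disjoint union of the sets $M\eta(x)$, where $x$ ranges over representatives of the orbits of $X$. If $G$ is oligomorphic, $F$ preserves orbit-finiteness.*

*Proof.* Suppose $F$ exists. Let $D$ be an $M$-support of $\eta(c)\in F(Gc)$. If $C$ is a $G$-support of $y\in Y$, then $gc\mapsto gy$ is a well-defined equivariant map $Gc\to UY$. Its transpose sends $\eta(c)$ to $y$. Hence $D$ is an $M$-support of $y$.

Conversely, assume $(\dagger)$. On $M\times X$, put $(m,x)\approx(m',x')$ if $mf(x)=m'f(x')$ for every nominal $M$-set $Y$ and every equivariant $f:X\to UY$. Let $FX$ be the quotient, with action $n[m,x]=[nm,x]$. The map $\eta(x)=[1,x]$ is $G$-equivariant.

If $C$ is a $G$-support of $x$, then the corresponding $D$ is an $M$-support of every $f(x)$, and therefore of $\eta(x)$. Since $\eta(X)$ generates $FX$, the $M$-set $FX$ is nominal. Each $f:X\to UY$ has the unique equivariant extension $[m,x]\mapsto mf(x)$. So $F$ is left adjoint to $U$.

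The functor $U$ reflects isomorphisms and preserves coequalisers, so it is monadic by Beck's theorem. The decomposition of $FX$ holds because $F$ preserves coproducts and $F(Gx)=M\eta(x)$. Finally, $M\eta(x)$ is an equivariant image of $Md\subseteq\mathbb A^{|D|}$, which is orbit-finite when $G$ is oligomorphic. ∎

## 3. Proof of Theorem A

### Existence

The key step is to bound the number of orbits on *pairs* of substitution instances, independently of the size of any $M$-support. We use the canonisation method of Bodirsky, Pinsker and Tsankov, in the dynamical form given in [BP].

We need the fact that open subgroups of extremely amenable groups are extremely amenable [BPT]. A product of two extremely amenable groups is also extremely amenable, since the second factor acts on the compact set of fixed points of the first.

**Lemma 3.** *Let $G$ be tame and $C$ finite. There is an integer $b=b(G,C)$ with the following property. For every $M\supseteq G$ and every element $y$ of a nominal $M$-set that is $G$-supported by $C$, the set $My\times My$ has at most $b$ orbits.*

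*Proof.* Take $H$ and $K$ as in (T1) and (T2). Let $r\ge2$ bound the arities of the language in (T1), and let $T$ be the finite set of $H$-orbits on $\mathbb A^r$. By homogeneity, two finite tuples lie in the same $H$-orbit if all their corresponding $r$-subtuples do, where repeated indices are allowed.

Let $\Gamma=K_{(C)}\times K_{(C)}$ act on $\Omega=\{1,2\}\times\mathbb A$ by $(\gamma_1,\gamma_2)(i,a)=(i,\gamma_i a)$. This group is extremely amenable. It is oligomorphic on $\Omega$ because $K_{(C)}$ is oligomorphic on $\mathbb A$. Let $s$ be its number of orbits on $\Omega^r$.

The group $\Gamma$ acts continuously on the compact space $T^{\Omega^r}$ by permuting coordinates. The fixed points are the colourings that are constant on $\Gamma$-orbits. There are $b=|T|^s$ of them.

Regard $\mathbf m=(m_1,m_2)\in M^2$ as the map $\Omega\to\mathbb A$ given by $(i,a)\mapsto m_i(a)$. Let $\chi_{\mathbf m}\in T^{\Omega^r}$ send $\omega$ to the $H$-orbit of $\mathbf m(\omega)$. Choose a fixed point $\chi^*_{\mathbf m}$ in the closure of $\Gamma\chi_{\mathbf m}$. It suffices to show that if $\chi^*_{\mathbf m}=\chi^*_{\mathbf n}$, then $(m_1y,m_2y)$ and $(n_1y,n_2y)$ lie in the same orbit.

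Let $E$ be an $M$-support of $y$, and put $\Omega_0=\{1,2\}\times E$. Since $\Omega_0^r$ is finite, there are $\gamma,\delta\in\Gamma$ with
$$\chi_{\mathbf m}(\gamma\omega)=\chi^*_{\mathbf m}(\omega)=\chi^*_{\mathbf n}(\omega)=\chi_{\mathbf n}(\delta\omega)\qquad\text{for all }\omega\in\Omega_0^r.$$
So the finite tuples $\mathbf m\gamma|_{\Omega_0}$ and $\mathbf n\delta|_{\Omega_0}$ lie in the same $H$-orbit. That is, a single $h\in H$ satisfies $hm_i\gamma_i|_E=n_i\delta_i|_E$ for $i=1,2$. The elements $\gamma_i,\delta_i$ belong to $G_{(C)}$, so they fix $y$. Therefore
$$hm_iy=hm_i\gamma_iy=n_i\delta_iy=n_iy\qquad(i=1,2).$$
This proves the lemma. ∎

We now verify $(\dagger)$. Fix $M$ and $C$. Among all elements of nominal $M$-sets that are $G$-supported by $C$, choose $y$ so that $My\times My$ has the largest number of orbits. Lemma 3 makes this possible. Let $D$ be an $M$-support of $y$.

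Let $z$ be any other such element. Then $w=(y,z)$ is also $G$-supported by $C$. The projection $\pi:Mw\to My$ is surjective, so $\pi\times\pi$ induces a surjection on orbits. By maximality this surjection is a bijection.

If $\pi(u)=\pi(v)$, then $(u,v)$ and $(u,u)$ have the same image under $\pi\times\pi$. They therefore lie in the same orbit, which forces $u=v$. Thus $\pi$ is injective, which means that $my=m'y$ implies $mz=m'z$. Hence $D$ is an $M$-support of $z$.

This proves $(\dagger)$, and Proposition 2 gives the adjunction and monadicity. If $C$ supports $x\in X$, then Lemma 3 shows that $M\eta(x)$ has at most $b(G,C)$ orbits. Summing over the orbits of $X$ gives a bound independent of $M$.

**Remark 4.** The set $D$ cannot be chosen independently of $M$, even for $G=\mathrm{Sym}(\mathbb A)$. Fix $n\geq 1$, and let $M$ consist of the injections and the maps with at most $n$ values. Let injections act on $\{0,1\}$ as the identity, and let the other maps act as the constant $0$. The element $1$ is $G$-supported by $\emptyset$, but its $M$-supports are exactly the finite sets with more than $n$ atoms. This is a finitely supported variant of the "nuclear sets" of [MR].

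### The counterexample

Let $\mathbb A=V=\bigoplus_{\mathbb N}\mathbb F_2$ and $G=\mathrm{GL}(V)$. Condition (T2) holds: the automorphism group of the homogeneous naturally ordered expansion of $V$ is oligomorphic and extremely amenable [KPT, §6].

For $d\ge1$, let $P_d$ be the space of functions $V\to\mathbb F_2$ spanned by products of at least one and at most $d$ linear forms. Say that $m:V\to V$ has *degree $d$* if, for every finite $S\subseteq V$,
$$\{(\lambda\circ m)|_S:\lambda\in V^*\}=P_d|_S.$$
We need four observations.

**(a)** Elements of $G$ have degree $1$. For every $d$ there is a map of degree $d$, namely
$$v_d(x)=\Big(\prod_{i\in I}x_i\Big)_{I\subseteq\mathbb N,\ 1\le|I|\le d}.$$
This vector has finitely many nonzero entries, and we identify its countable index set with $\mathbb N$. The map has degree $d$ because, on any finite $S$, the displayed monomials span $P_d|_S$.

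**(b)** If $m$ has degree $d$ and $n$ has degree $e$, then $nm$ has degree $de$. Indeed, applying the definition for $n$ to the set $mS$ gives
$$\{(\lambda nm)|_S:\lambda\in V^*\}=\{(p\circ m)|_S:p\in P_e\}.$$
The right side is spanned by products of between $1$ and $e$ members of $P_d|_S$, so it equals $P_{de}|_S$.

**(c)** If $W$ is a subspace of finite dimension $t$, then
$$\dim P_d|_W=\sum_{i=1}^{\min(d,t)}\binom ti.$$
So if $m$ has degree $d$, the restriction $m|_W$ determines $\min(d,t)$. In particular, the degree is unique when it exists.

**(d)** If $\dim W=t\geq 1$, then $P_t|_W=P_{t+1}|_W$. Hence the tuples $v_t|_W$ and $v_{t+1}|_W$ satisfy the same linear relations. So $gv_{t+1}|_W=v_t|_W$ for some $g\in G$.

Let $M$ be the set of all maps that have a degree. By (a) and (b), it is a monoid containing $G$, and it acts on $Y_t=\{1,\dots,t\}$ by
$$m\cdot i=\min(t,\ i\deg m).$$
By (c), $Y_t$ is nominal. The group $G$ acts trivially, so every element of $Y_t$ is $G$-supported by $\emptyset$.

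Suppose $D$ satisfies $(\dagger)$ for $C=\emptyset$. Choose a subspace $W\supseteq D$ of finite dimension $t\ge1$, and take $g$ as in (d). The maps $gv_{t+1}$ and $v_t$ agree on $D$, but they send $1\in Y_{t+1}$ to $t+1$ and $t$ respectively. This is a contradiction, so $U$ has no left adjoint. Theorem A is proved. ∎

## 4. Proof of Theorem B

**Lemma 5** (the construction of [DG, MR]). *If $(G,M)$ is exact, then $FX=(M\times X)/{\sim}$, where $\sim$ is generated by*
$$(m,gx)\sim(mg,x)\ \text{ for } g\in G,\qquad (m,x)\sim(m',x)\ \text{ if $m,m'$ agree on a $G$-support of $x$}.$$
*In particular, $F(Gc)\cong Mc$ for every tuple $c$ of atoms, and $F1\cong1$.*

*Proof.* Left multiplication respects both relations. By the second relation, each $G$-support of $x$ is an $M$-support of $[1,x]$, so the quotient is nominal.

Given $f:X\to UY$, the map $(m,x)\mapsto mf(x)$ respects the first relation by equivariance and the second by exactness. It induces the unique equivariant extension of $f$.

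Every element of $F(Gc)$ has the form $[m,c]$, and $mc=m'c$ implies $[m,c]=[m',c]$. So $F(Gc)\to Mc$ is bijective. The empty tuple gives $F1\cong1$. ∎

Now assume the hypotheses of Theorem B. Our independence relation is modelled on Marczewski's [Ma], and properties (S) and (E) below on stationary independence relations [TZ].

By definition, $C\perp D$ means $M(c,d)=Mc\times Md$. The relation is symmetric, $G$-invariant and inherited by subsets, and $\emptyset\perp D$ always holds. We also have, for all finite tuples $u,v$ of atoms:

**(R)** If $Mu=Mv$, then $Gu=Gv$.

Indeed, if $mu=v$ and $nv=u$, then $m$ and $n$ restrict to mutually inverse homomorphisms between the substructures generated by $u$ and $v$. Homogeneity gives (R).

### Proof of $1\Rightarrow2$

We first record two properties.

**(S)** If $C\perp D$ and $gC\perp hD$ with $g,h\in G$, then some $f\in G$ agrees with $g$ on $C$ and with $h$ on $D$.

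This follows from (R), since $M(c,d)=Mc\times Md=M(gc,hd)$.

**(E)** If $C\perp D$ and $C'\supseteq C$ is finite, then $gC'\perp D$ for some $g\in G_{(C)}$.

To see this, use 1 to choose $h$ with $C'\perp hD$. Then $C\perp hD$, so (S) gives $f\in G_{(C)}$ agreeing with $h$ on $D$. Take $g=f^{-1}$.

*The monoidal structure.* The subset $X*Y\subseteq X\times Y$ is equivariant, functorial and symmetric, and $X*1=X\times1$.

Call $C,D,E$ jointly independent if, for any three elements of $M$, some single element of $M$ agrees with them on $C$, $D$ and $E$ respectively. This is equivalent to the conjunction of $C\perp D$ and $(C\cup D)\perp E$. We claim that $((x,y),z)\in(X*Y)*Z$ exactly when $x,y,z$ have jointly independent supports.

One direction is immediate. For the other, take supports $C\perp D$ of $x$ and $y$, and supports $C'\perp E$ of $(x,y)$ and $z$. By (E), some $g\in G_{(C')}$ satisfies $g(C'\cup C\cup D)\perp E$. Since $g$ fixes $x$ and $y$, the sets $gC,gD,E$ are jointly independent supports of $x,y,z$.

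The claimed condition is symmetric in $x,y,z$. So the Cartesian associator restricts to $*$, and the coherence laws are inherited from $\times$.

*The comparison map.* Define
$$p:F(X*Y)\to FX\times FY,\qquad p[k,(x,y)]=([k,x],[k,y]).$$
This is the natural equivariant map $\langle F\pi_1,F\pi_2\rangle$. The formula shows that it is compatible with associators, unitors and symmetries. It remains to construct an inverse.

Given $(m,x)$ and $(n,y)$, choose supports $C$ of $x$ and $D$ of $y$. Then choose $g,h\in G$ and $k\in M$ with
$$gC\perp hD,\qquad kg|_C=m|_C,\qquad kh|_D=n|_D.$$
These exist by 1 and the definition of independence. Put
$$q((m,x),(n,y))=[k,(gx,hy)].$$

Suppose $(g',h',k')$ is another choice for the same $C,D$. By (S), some $f\in G$ satisfies $fg|_C=g'|_C$ and $fh|_D=h'|_D$. Then $k'f$ and $k$ agree on $gC\cup hD$, so
$$[k',(g'x,h'y)]=[k'f,(gx,hy)]=[k,(gx,hy)].$$
A choice that is valid for larger supports is also valid for smaller ones. Passing to unions therefore shows that $q$ does not depend on $C$ and $D$ either.

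Consequently $q$ respects the second relation of Lemma 5 in each argument. It also respects the first. In the first argument, a choice $(C,g)$ for $(mf,x)$ gives the choice $(fC,gf^{-1})$ for $(m,fx)$, with the same value. The second argument is symmetric. Thus $q$ is defined on $FX\times FY$.

We have $p[k,(gx,hy)]=([kg,x],[kh,y])=([m,x],[n,y])$, so $pq=\mathrm{id}$. For $(x,y)\in X*Y$ we may choose $C\perp D$ and $g=h=1$, which gives $qp=\mathrm{id}$. This proves 2.

### The remaining claims

The implications $2\Rightarrow3\Rightarrow4$ are immediate.

Assume 4, and let $\kappa\in M$ be constant. Given $C$ and $D$, Lemma 5 yields $Mc\times Md\cong FZ$ for some $Z$. Every nonempty $M$-subset of $Mc\times Md$ contains $(\kappa c,\kappa d)$. So the decomposition in Proposition 2 has exactly one summand, and
$$Mc\times Md=M(c',d')$$
for some $c',d'$. Projecting gives $Mc'=Mc$ and $Md'=Md$. By (R), $c'=gc$ and $d'=hd$ for some $g,h\in G$. The displayed equation now says $gC\perp hD$, so $C\perp g^{-1}hD$. This proves 1.

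Finally, $\mathbf{Nom}_M$ is Cartesian closed: take the finitely supported part of the exponential of $M$-sets. Under 1 we have, naturally in $Z$,
$$\mathbf{Nom}_G(Z*X,UY)\cong\mathbf{Nom}_M(FZ\times FX,Y)\cong\mathbf{Nom}_G(Z,U(Y^{FX})).$$
This is the universal property of the magic wand. ∎

**Corollary 6.** *For each structure $\mathcal B$ below, the pair $(\mathrm{Aut}\,\mathcal B,\mathrm{End}\,\mathcal B)$ is exact and $F$ is strong monoidal for $*$.*

| $\mathcal B$ | $C\perp D$ means |
|---|---|
| pure set (the case of [MR]) | $C\cap D=\emptyset$ |
| generic partial order $\le$ | no element of $C$ is comparable to an element of $D$ |
| random graph with a loop at every vertex | $C$ and $D$ are disjoint, with no edge between them |
| equivalence relation with infinitely many classes, all infinite | no class meets both $C$ and $D$ |
| the vector space $V$ | $\operatorname{span}C\cap\operatorname{span}D=0$ |

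*Proof.* In each case, every homomorphism from a finite substructure into $\mathcal B$ extends to an endomorphism. This is clear for sets, equivalence relations and vector spaces. In the other two cases one extends a point at a time. In the graph, every finite set has a common neighbour. In the partial order, finite sets $A\le B$ admit a point $x$ with $A\le x\le B$.

Let $C\subseteq E$ be finite substructures. The pushout $E\sqcup_C E$ is a finite structure of the same kind, and both copies of $E$ embed in it. By universality and homogeneity, it is realised as the substructure generated by $E\cup gE$ for some $g\in G_{(C)}$. So if $m|_C=m'|_C$, there is $k\in M$ that agrees with $m$ on $E$ and with $m'$ on $gE$.

If $y$ is $G$-supported by $C$ and $M$-supported by $E$, it follows that
$$my=ky=kgy=m'gy=m'y.$$
Endomorphisms that agree on a set also agree on the substructure it generates, so this proves exactness.

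In the same way, realising the coproduct of two finite substructures inside $\mathcal B$ proves condition 1. It also shows that the sets in the table are independent. No other sets are independent: two suitable constant maps cannot be glued, and for $V$ the zero map and the identity cannot be glued. ∎

## 5. Proof of Theorem C

Let $(G,M)$ be the order pair. Every non-decreasing map from a finite subset of $\mathbb Q$ to $\mathbb Q$ extends to an element of $M$, for example to a step function.

### Exactness

Let $y$ be $G$-supported by $C$ and $M$-supported by $E\supseteq C$. It suffices to show that, for $e\in E\setminus C$, the set $E\setminus\{e\}$ is still an $M$-support.

Let $m,m'$ agree on $E\setminus\{e\}$. By symmetry, assume $m(e)\le m'(e)$. Choose $e'>e$ with $(e,e']\cap E=\emptyset$. Choose $g\in G$ that fixes $E\setminus\{e\}$ pointwise and sends $e$ to $e'$. Then $gy=y$.

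The map $m|_E\cup\{e'\mapsto m'(e)\}$ is non-decreasing, so it extends to some $k\in M$. We have $k|_E=m|_E$ and $kg|_E=m'|_E$. Hence
$$my=ky=kgy=m'y.$$

### Failure of monoidality

If $a\le b$, no element of $M$ sends $a$ to $1$ and $b$ to $0$. So no two singletons are independent. Since $M$ contains constant maps, all four statements of Theorem B fail.

### The replacement

Nominal sets over $\mathrm{Aut}(\mathbb Q,<)$ have least supports [BKL]. An automorphism fixing $x$ preserves the finite ordered set $\operatorname{supp}x$, and so fixes it pointwise. Hence the map $x\mapsto\operatorname{supp}x$ identifies each orbit with the set of strictly increasing $d$-tuples, for some $d$ called its *dimension*. By Lemma 5, $F$ sends this orbit to the set of non-decreasing $d$-tuples.

Let $z=(x_1,\dots,x_n)\in X_1\circledast\dots\circledast X_n$. Suppose $a<b$ are consecutive in $\bigcup_l\operatorname{supp}x_l$, with $a\in\operatorname{supp}x_i$, $b\in\operatorname{supp}x_j$ and $i\ne j$. The *flip* $z'$ of $z$ at $a,b$ is obtained by replacing $a$ with $b$ in $x_i$, and $b$ with $a$ in $x_j$, keeping each in its orbit. A map $S$ is **tie-consistent** if, for every flip and every $m\in M$,
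$$m(a)=m(b)\quad\Longrightarrow\quad mS(z)=mS(z').$$

Both sides of the asserted bijection split over tuples of orbits. So assume that each $X_i$ is the set of strictly increasing $d_i$-tuples. Then $\prod_iFX_i$ is the set $P$ of rational tuples that are divided into blocks of lengths $d_i$ and are non-decreasing in each block. The set $X_1\circledast\dots\circledast X_n$ is the subset $P^\circ\subseteq P$ of tuples with distinct entries.

If $z'$ is the flip of $z$ at $a,b$ and $m(a)=m(b)$, then $mz=mz'$. So the restriction to $P^\circ$ of any $M$-equivariant map is tie-consistent.

Conversely, let $S:P^\circ\to UO$ be equivariant and tie-consistent. Given $u\in P$, define a strict partial order on positions. Put $i\prec j$ if $u_i<u_j$, or if $u_i=u_j$ and $i$ precedes $j$ in the same block. For a tuple $z$ with distinct entries, the following are equivalent:

* $z\in P^\circ$ and $mz=u$ for some $m\in M$;
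* the order that $z$ induces on positions is a linear extension of $\prec$.

In particular, such a pair $(m,z)$ exists. Any equivariant extension of $S$ must satisfy $L(u)=mS(z)$. We check that this formula is independent of $(m,z)$.

First suppose that $mz=m'z'=u$ and that $z,z'$ induce the same order. Then $z'=gz$ for some $g\in G$, and $m'g$ agrees with $m$ on the entries of $z$. By exactness, these entries form an $M$-support of $S(z)$. Hence $m'S(z')=m'gS(z)=mS(z)$.

Next, any two linear extensions of a finite partial order are connected by exchanges of adjacent incomparable elements. Indeed, if they differ, some pair that is adjacent in the first is reversed in the second. That pair is incomparable, and exchanging it reduces the number of inversions.

Positions that are incomparable under $\prec$ lie in different blocks and carry equal entries of $u$. So each such exchange is a flip of $z$ at two atoms identified by $m$. By tie-consistency, it does not change $mS(z)$.

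Thus $L$ is well defined. It extends $S$, and $L(nu)=nmS(z)=nL(u)$ for all $n\in M$. ∎

Taking every $X_i$ equal to $\Sigma$ and summing over $n$ gives the ordered version of the language correspondence of [MR]. A separated language over $\Sigma$ extends to an $M$-equivariant language over $F\Sigma$ exactly when it is tie-consistent, and the extension is unique.

## 6. Proof of Theorem D

### Definitions

A **separation relation** is a $G$-invariant relation $\bowtie$ on finite sets of atoms with the following property. For all finite $C,D$ and all $m\in M$, there are $g\in G$ and $k\in M$ with
$$C\bowtie gD,\qquad k|_C=m|_C,\qquad kg|_D=\mathrm{id}_D.$$
Here are three examples.

* *Independence*, whenever condition 1 of Theorem B holds. Choose $g$ with $C\perp gD$, and glue $m$ with $g^{-1}$.
* *Disjointness for the order pair.* For $a\in D$, place $g(a)$ above every $c\in C$ with $m(c)\le a$ and below all other elements of $C$, preserving the order of $D$. Then $m|_C\cup\{g(a)\mapsto a : a\in D\}$ is non-decreasing.
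* *Separation of one sort only.* Let $\mathbb A=\mathbb A_1\sqcup\mathbb A_2$ consist of infinitely many keys and infinitely many payloads. Take the tame group $G=\mathrm{Sym}(\mathbb A_1)\times\mathrm{Sym}(\mathbb A_2)$ and $M=\mathrm{Sym}(\mathbb A_1)\times\mathbb A_2^{\mathbb A_2}$. Put $C\bowtie D$ if $C$ and $D$ share no payload. Let $g$ invert $m$ on keys and move the payloads of $D$ away from $C$. This case covers automata that compare keys but only store and output payloads.

Write $x\mathbin\# y$ if $x$ and $y$ have $G$-supports $C\bowtie D$. The empty word is *separated*, and a word $ua$ is separated if $u$ is separated and $u\mathbin\# a$.

For $N\in\{G,M\}$, an *$N$-automaton* has a nominal $N$-set $Q$ of states, an $N$-fixed initial state, and equivariant maps $\delta:Q\times\Sigma\to Q$ and $o:Q\to O$. It accepts the language that sends each word to the output of the state it reaches.

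A *separated automaton* is like a $G$-automaton, except that $\delta(q,a)$ is defined only when $q\mathbin\# a$. By induction, the state $q(u)$ reached on a separated word $u$ is defined and depends equivariantly on $u$. The induction step uses that every $G$-support of $u$ supports $q(u)$. The states $q(u)$ are the *reachable* states. The automaton *accepts* an $M$-equivariant language $L$ if $o(q(u))=L(u)$ for all separated $u$.

### The proof

**Lemma 7.** *Let $u,u'$ be separated words, $m\in M$ and $v\in\Sigma^*$. There are $w\in\Sigma^*$ and $k\in M$ such that $uw$ and $u'w$ are separated, and*
$$k(uw)=(mu)v,\qquad k(u'w)=(mu')v.$$

*Proof.* Use induction on $|v|$. If $v$ is empty, take $w$ empty and $k=m$.

Otherwise write $v=av_1$. Let $C$ be an $M$-support of $(u,u')$, and $D$ an $M$-support of $a$. Choose $g$ and $k_1$ as in the definition of a separation relation, and put $a'=ga$. The words $ua'$ and $u'a'$ are separated, and $k_1$ sends them to $(mu)a$ and $(mu')a$. Apply the induction hypothesis to $ua'$, $u'a'$, $k_1$ and $v_1$. ∎

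*Part 1.* Take $u$ and $u'$ empty in Lemma 7. Every word then has the form $kw$ with $w$ separated, and $L(kw)=kL(w)$.

*Part 2.* On $\Sigma^*$ define
$$u\equiv u'\iff L((mu)v)=L((mu')v)\ \text{ for all }m\in M,\ v\in\Sigma^*.$$
This equivalence is preserved by the $M$-action and by appending a letter. So $R=\Sigma^*/{\equiv}$ is an $M$-automaton accepting $L$, with initial state $[\varepsilon]$, transitions $\delta([u],a)=[ua]$ and outputs $o([u])=L(u)$.

Suppose that separated words $u,u'$ reach the same state of $Q$. Given $m$ and $v$, Lemma 7 provides $w$ and $k$, and then $q(uw)=q(u'w)$. Hence
$$L((mu)v)=kL(uw)=kL(u'w)=L((mu')v),$$
so $u\equiv u'$. Thus $q(u)\mapsto[u]$ is a well-defined equivariant map $Q\to UR$. Its transpose $FQ\to R$ is surjective, because every word is a substitution instance of a separated word.

*Part 3.* An $M$-automaton is a $G$-automaton, and a $G$-automaton restricts to a separated automaton. Part 2 closes the cycle, since $F$ preserves orbit-finiteness by Proposition 2.

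*Part 4.* For $d\ge1$, the non-decreasing $d$-tuples form $2^{d-1}$ orbits, one for each choice of $<$ or $=$ between neighbouring entries. For $d=0$ there is one orbit. This gives the upper bound.

For tightness, let $\Sigma=\{\mathsf{Put}(a):a\in\mathbb Q\}\cup\{\mathsf{Pop}\}$ and $O=\mathbb Q\cup\{\mathsf{null}\}$. The states of the priority queue are the multisets of at most $n$ rationals, together with a sink. The initial state is the empty multiset.

* $\mathsf{Put}(a)$ inserts $a$, or goes to the sink if the multiset is full.
* $\mathsf{Pop}$ deletes one copy of the minimum, or goes to the sink if the multiset is empty.
* The output is the minimum, or $\mathsf{null}$ at the empty multiset and at the sink.

These operations commute with non-decreasing maps, so the accepted language is $M$-equivariant.

Separated words reach exactly the sink and the multisets without repetitions. These states form $n+2$ orbits, of dimensions $0,0,1,\dots,n$. The upper bound is therefore $2+\sum_{d=1}^n2^{d-1}=2^n+1$. This is also the number of orbits of the full automaton.

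All states of the full automaton are reachable, and they are pairwise distinguishable. Indeed, repeated $\mathsf{Pop}$ reads off a multiset, and one $\mathsf{Put}$ distinguishes the empty multiset from the sink. So the reachable part of any $G$-automaton for this language maps equivariantly onto the full automaton, and has at least $2^n+1$ orbits. ∎

## 7. Open questions

I do not know whether (T1) alone implies the conclusion of Theorem A. The proof also gives no procedure for computing the set $D$ in $(\dagger)$ when the pair is not exact.
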